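\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main-theorem}{Theorem}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Periodicity of higher tetrahedral algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann and Skowro\'nski showed that the non-singular higher tetrahedral
algebras are periodic of period $4$, and that the singular ones have no
periodic simple module. We give a short self-contained proof, valid over any
field. One lemma on paths shows that these algebras are symmetric and that, in
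the non-singular case, their relations come from a hyperpotential. The second
bimodule syzygy is then self-dual, which gives the periodicity.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

We fix a field $K$. Apart from path algebras, all algebras and modules are
finite-dimensional over $K$. Modules are right modules, $D=\Hom_K(-,K)$, and
bimodules over an algebra $A$ are identified with modules over
$A^e=A^{\op}\otimes_K A$. The algebra $A$ is \emph{symmetric} if it has a
\emph{symmetrizing form}, that is, a linear map $\tau:A\to K$ for which the
bilinear form $\tau(xy)$ is symmetric and non-degenerate.

We write $\Omega_A(M)$ for the kernel of a projective cover of a module $M$.
If $\Omega_A^n(M)\cong M$ for some $n\geq1$, then $M$ is \emph{periodic}, and
its \emph{period} is the least such $n$. The period divides every other such
$n$. These terms, when applied to the algebra $A$, refer to the
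$A^e$-module $A$.

The higher tetrahedral algebras were introduced by Erdmann and Skowro\'nski
\cite{HTA}. They form the exceptional family, next to the weighted surface
algebras \cite{WSA}, in the classification of algebras of generalized
quaternion type with $2$-regular quiver \cite{AGQT}. Their quiver $Q$ is the
triangulation quiver of the tetrahedron. We draw it as follows, with the first
and the last column identified.
\[
\xymatrix@C=5pc@R=3pc{
1 \ar[r]^{\nu} \ar[rd]^(.25){\delta} &
6 \ar[r]^{\mu} \ar[rd]^(.25){\omega} &
3 \ar[r]^{\alpha} \ar[rd]^(.25){\sigma} & 1\\
2 \ar[r]_{\varepsilon} \ar[ru]_(.25){\varrho} &
5 \ar[r]_{\eta} \ar[ru]_(.25){\xi} &
4 \ar[r]_{\beta} \ar[ru]_(.25){\gamma} & 2
}
\]
The arrows are permuted by
\[
f=(\delta\ \eta\ \gamma)(\varrho\ \omega\ \beta)(\varepsilon\ \xi\ \sigma)(\nu\ \mu\ \alpha),
\qquad
g=(\beta\ \varepsilon\ \eta)(\gamma\ \nu\ \omega)(\delta\ \xi\ \alpha)(\varrho\ \mu\ \sigma),
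\]
and $f(\theta)$, $g(\theta)$ are the two arrows which can follow an arrow
$\theta$. For $m\geq2$ and $\lambda\in K$, the \emph{higher tetrahedral
algebra} $\Lambda(m,\lambda)$ is the quotient of $KQ$ by three groups of
relations:
\begin{equation}\tag{R1}\label{R1}
\begin{aligned}
\delta\eta&=\nu\omega, &\qquad \eta\gamma&=\xi\alpha, &\qquad \nu\mu&=\delta\xi,\\
\omega\beta&=\mu\sigma, & \beta\varrho&=\gamma\nu, & \mu\alpha&=\omega\gamma,\\
\sigma\varepsilon&=\alpha\delta, & \varepsilon\xi&=\varrho\mu, & \alpha\nu&=\sigma\varrho;
\end{aligned}
\end{equation}
\begin{equation}\tag{R2}\label{R2}
\begin{aligned}
\gamma\delta&=\beta\varepsilon+\lambda(\beta\varrho\omega)^{m-1}\beta\varepsilon,\\
\varrho\omega&=\varepsilon\eta+\lambda(\varepsilon\xi\sigma)^{m-1}\varepsilon\eta,\\
\xi\sigma&=\eta\beta+\lambda(\eta\gamma\delta)^{m-1}\eta\beta;
\end{aligned}
\end{equation}
\begin{equation}\tag{R3}\label{R3}
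\big(\theta f(\theta)f^2(\theta)\big)^{m-1}\theta f(\theta)g\big(f(\theta)\big)=0
\qquad\text{for all arrows }\theta.
\end{equation}
It is \emph{non-singular} if $\lambda\neq0$.

We prove the following two results, which are Theorems 1 and 3 of \cite{HTA}
(stated there for algebraically closed $K$). The second is the main theorem of
that paper, and the first is a step in its proof.

\begin{main-theorem}\label{th:main1}
For all $m\geq2$ and $\lambda\in K$, the algebra $\Lambda(m,\lambda)$ is
symmetric of dimension $36m$.
\end{main-theorem}

\begin{main-theorem}\label{th:main2}
For $\Lambda=\Lambda(m,\lambda)$, each of the conditions below implies the
other three.
\begin{enumerate}[(i)]
\item Some simple $\Lambda$-module is periodic.
\item Every simple $\Lambda$-module is periodic, with period $4$.
\item The algebra $\Lambda$ is periodic, with period $4$.
\item $\lambda\neq0$.
\end{enumerate}
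\end{main-theorem}

The only earlier proof of Theorem~\ref{th:main2} known to us is that of
\cite{HTA}. It compares paths case by case, computes the syzygies of the simple
modules, and then constructs a bimodule resolution one differential at a time,
taking two of the steps from \cite{WSA}. The singular case is settled there by
Auslander--Reiten theory.

In our proof, the comparison of paths reduces to one observation about the two
rows of the above picture (Lemma~\ref{lem:paths}). A linear form on $KQ$ then
gives a basis and the symmetry of $\Lambda$ at the same time. For
$\lambda\neq0$, we obtain the periodic bimodule resolution by splicing the
standard presentation of $\Lambda$ with its own dual. Thus we need neither the
resolutions of the simple modules nor a formula for the third differential. For
$\lambda=0$, a short induction shows that no syzygy of a simple module is
simple. Beyond basic facts on bound quivers and projective covers, everything
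we use is proved here.

The duality argument adapts known ideas. The self-duality of the bimodule
complex of a potential is familiar from the work of Bocklandt \cite{Bo} and
Ginzburg \cite{Gi} on Calabi--Yau algebras. Herschend and Iyama
\cite[Theorem~3.7]{HI} used its one-sided form to resolve the simple modules
over self-injective Jacobian algebras. Ladkani introduced hyperpotentials
\cite{L1} and showed, by means of $2$-Calabi--Yau categories, that $\Omega^4$
is the identity on the stable module category of a symmetric Jacobian algebra
\cite{L2,L3}; see also \cite[Theorem~1.9 and Corollary~1.13]{BHS}. The
hyperpotential which we use has the shape proposed in \cite[Section~1]{L2}, but
its cubic part is one of those excluded from the treatment of the tetrahedron
in \cite[Proposition~1.2]{L2}. We work with bimodules throughout, because
periodicity of the simple modules does not imply periodicity of the algebra in
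general, by an example of Enomoto \cite{En}.

Section~\ref{sec:pre} contains two standard lemmas on bimodules, and
Section~\ref{sec:bimodule} the duality argument. Theorem~\ref{th:main1} is
proved in Section~\ref{sec:proof1}, and Theorem~\ref{th:main2} in
Section~\ref{sec:proof2}. Unexplained terminology can be found in
\cite{ASS,SY}.

\section{Preliminary results}\label{sec:pre}

In this section and the next, $Q$ is any finite quiver, with vertex set $Q_0$
and arrow set $Q_1$. An arrow $a$ goes from $s(a)$ to $t(a)$, and paths are
composed from left to right. Two paths are \emph{parallel} if they have the
same source and the same target. Let $J$ be the arrow ideal of $KQ$, and let
$A=KQ/I$ with $I$ admissible, so that $J^n\subseteq I\subseteq J^2$ for some
$n$. We put $P_i=e_iA$ and $S_i=P_i/\rad P_i$.

Consider the projective bimodules
\[
\bP_0=\bigoplus_{i\in Q_0}Ae_i\otimes e_iA,\qquad
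\bP_1=\bigoplus_{a\in Q_1}Ae_{s(a)}\otimes e_{t(a)}A,
\]
whose summands have generators $[i]=e_i\otimes e_i$ and
$[a]=e_{s(a)}\otimes e_{t(a)}$. Let $\bP_0\to A$ be the multiplication map, and
let $d:\bP_1\to\bP_0$ be the bimodule map with $d[a]=a[t(a)]-[s(a)]a$. Define a
linear map $\pi:KQ\to\bP_1$ by $\pi(e_i)=0$ and
\[
\pi(a_1\cdots a_n)=\sum_{k=1}^n a_1\cdots a_{k-1}\,[a_k]\,a_{k+1}\cdots a_n .
\]
Then $\pi(xy)=\pi(x)y+x\pi(y)$. In particular $\pi(xry)=x\pi(r)y$ for
$r\in I$, so $\pi(I)$ is a subbimodule of $\bP_1$. The next lemma is well known
(see, for example, \cite{BK}).

\begin{lemma}\label{lem:pres}
The sequence $0\to\pi(I)\to\bP_1\xrightarrow{d}\bP_0\to A\to0$ is exact.
\end{lemma}

\begin{proof}
For $x\in e_i(KQ)e_j$, telescoping gives $d\pi(x)=x[j]-[i]x$. Hence
$d\pi(I)=0$, and $\bP_0=\Img d+\bigoplus_i[i]A$. Multiplication kills $\Img d$
and maps $\bigoplus_i[i]A$ bijectively onto $A$, so the sequence is exact at
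$\bP_0$ and $A$. Finally, $h(x[j]y)=\pi(x)y+\pi(I)$, for $x\in(KQ)e_j$ and
$y\in e_jA$, gives a well-defined linear map $h:\bP_0\to\bP_1/\pi(I)$. Since
$\pi(xa)y-\pi(x)ay=x[a]y$, the composite $hd$ is the canonical projection.
Therefore $\Ker d\subseteq\pi(I)$.
\end{proof}

\begin{lemma}\label{lem:simple}
Assume that $Q$ is connected and has no sink. If there is an exact sequence of
bimodules
\[
0\to A\to X_{n-1}\to\cdots\to X_0\to A\to0
\]
with all $X_k$ projective, then $\Omega_{A^e}^n(A)\cong A$ and
$\Omega_A^n(S_i)\cong S_i$ for all $i$.
\end{lemma}

\begin{proof}
The sequence splits as a sequence of left modules. So it stays exact under
$S_i\otimes_A-$, and this functor takes projective bimodules to projective
modules. Hence $A$ and $S_i$ are each the direct sum of their own $n$-th syzygy
and a projective. Both are indecomposable. The module $S_i$ is not projective,
as $i$ is not a sink, and so neither is the bimodule $A$. Thus the projective
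summands are zero.
\end{proof}

\section{Bimodule resolutions of symmetric algebras}\label{sec:bimodule}

Following \cite{L1}, a \emph{hyperpotential} on $Q$ is a family of elements
$w_a\in e_{t(a)}(KQ)e_{s(a)}$, $a\in Q_1$, such that
$\sum_a aw_a=\sum_a w_aa$ in $KQ$.

\begin{proposition}\label{prop:dual}
Let $A=KQ/I$ be symmetric, and suppose that
$I=\langle w_a : a\in Q_1\rangle+IJ$ for some hyperpotential $(w_a)$. Then
there is an exact sequence of bimodules
\[
0\to A\to D\bP_0\to D\bP_1\to\bP_1\to\bP_0\to A\to0
\]
whose four middle terms are projective.
\end{proposition}

\begin{proof}
Call a bilinear pairing of bimodules $M\times N\to K$ \emph{balanced} if
$\langle xuy,v\rangle=\langle u,yvx\rangle$ for all $x,y\in A$, $u\in M$,
$v\in N$. A non-degenerate balanced pairing gives a bimodule isomorphism
$M\cong DN$. A symmetrizing form $\tau$ provides such a pairing of $A$ with
itself. It also provides one of $Ae_j\otimes e_iA$ with $Ae_i\otimes e_jA$,
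namely
\begin{equation}\label{eq:pair}
\langle x\otimes y,\,u\otimes v\rangle=\tau(yu)\,\tau(vx).
\end{equation}
So $DA\cong A$, and $D\bP_0$, $D\bP_1$ are projective. It now suffices to prove
that $\pi(I)\cong D\pi(I)$, since we can then splice the sequence of
Lemma~\ref{lem:pres} with its dual.

Let $\bP_2=\bigoplus_{a\in Q_1}Ae_{t(a)}\otimes e_{s(a)}A$, with generators
$[a^*]=e_{t(a)}\otimes e_{s(a)}$, and pair $\bP_2$ with $\bP_1$ summand by
summand using \eqref{eq:pair}. Define a bimodule map $R:\bP_2\to\bP_1$ by
$R[a^*]=\pi(w_a)$. The hypothesis on $I$ gives $\pi(I)=\Img R+\pi(I)\rad A$, so
$\pi(I)=\Img R$ by Nakayama's lemma.

Let $\kappa(p)$ be the coefficient of a path $p$ in
$\sum_a aw_a=\sum_a w_aa$. For a cycle $ap$, both $\kappa(ap)$ and $\kappa(pa)$
equal the coefficient of $p$ in $w_a$. Hence $\kappa$ is invariant under
rotation of cycles. For an arrow $b$ we have
$\pi(w_b)=\sum\kappa(bpaq)\,p[a]q$, summed over all arrows $a$ and paths $p,q$
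such that $bpaq$ is a cycle. Therefore
\[
\big\langle x[a^*]y,\;R(u[b^*]v)\big\rangle
=\sum_{p,q}\kappa(bpaq)\,\tau(yup)\,\tau(vxq).
\]
As $\kappa(bpaq)=\kappa(aqbp)$, the right-hand side does not change when
$(x,a,y,p)$ is interchanged with $(u,b,v,q)$. So the balanced form
$(X,Y)\mapsto\langle X,RY\rangle$ on $\bP_2$ is symmetric. Its radical is
$\Ker R$, because $\langle-,-\rangle$ is non-degenerate. It thus induces a
non-degenerate balanced form on $\bP_2/\Ker R\cong\pi(I)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main1}}\label{sec:proof1}

From now on $Q$ is the quiver of Section~\ref{sec:intro} and
$\Lambda=\Lambda(m,\lambda)=KQ/I$. Let $I_0\subseteq I$ be the ideal generated
by the relations \eqref{R1}.

The vertices $1,6,3$ are called \emph{upper} and the vertices $2,5,4$
\emph{lower}. We write $i'$ for the other vertex in the column of $i$. A path
is \emph{low} if all its vertices, including both ends, are lower. Otherwise it
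is \emph{high}. The relations now read as follows.
\begin{itemize}
\item \eqref{R1} identifies the two paths of length $2$ from $i$ to $k$
whenever $i$ or $k$ is upper.
\item \eqref{R2} consists of one relation $r=p-c-\lambda q$ for each of the
three low paths $c$ of length $2$. Here $p$ and $q$ are high paths parallel to
$c$, of lengths $2$ and $3m-1$, and $q$ ends with $c$.
\item \eqref{R3} kills, for each vertex $i$, two paths of length $3m$ from $i$
to $i'$.
\end{itemize}

\begin{lemma}\label{lem:paths}
Parallel high paths of equal length are congruent modulo $I_0$.
\end{lemma}

\begin{proof}
A path is determined by its sequence of vertices $(v_0,\dots,v_n)$. For
$0<k<n$, the relations \eqref{R1} allow us to replace $v_k$ by $v_k'$ if
$v_{k-1}$ or $v_{k+1}$ is upper. Working outwards from an upper vertex of a
high path, we can therefore make all of $v_1,\dots,v_{n-1}$ upper. The
resulting path depends only on $v_0$, $v_n$ and $n$.
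\end{proof}

Every path from $i$ to $i'$ is high. So the paths of length $3m$ from $i$ to
$i'$ have a common class $z_i$ in $KQ/I_0$, and \eqref{R3} amounts to $z_i=0$
for all $i$.

\begin{lemma}\label{lem:long}
In $\Lambda$, all paths of length greater than $3m$ vanish, and parallel paths
of the same length $n\geq4$ are equal. In particular, $I$ is admissible.
\end{lemma}

\begin{proof}
In a high path $(v_0,\dots,v_n)$ with $n>3m$, put $v_0'$ in the place of
$v_{3m}$. The new path is high, is parallel to the old one, and begins with a
representative of $z_{v_0}$. So both vanish in $\Lambda$, by
Lemma~\ref{lem:paths}.

A low path of length $n\geq2$ has the form $cu$ with $c$ of length $2$, and
\eqref{R2} gives
\begin{equation}\label{eq:low}
cu=pu-\lambda qu
\end{equation}
in $\Lambda$. The paths $pu$ and $qu$ are high, of lengths $n$ and $n+3m-3$. If
$n\geq4$, then $qu=0$ and so $cu=pu$. This reduces both assertions to the case
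of high paths.
\end{proof}

For $0\leq n\leq3m$ and vertices $i,j$, choose a path $b_{ij}^n$ of length $n$
from $i$ to $j$ whenever there is one, except that for $n=3m$ we allow only
$j=i$. For $n\geq2$ we choose it to be high. The set $\cB$ of these paths spans
$\Lambda$, by \eqref{eq:low}, \eqref{R3} and the two lemmas. For fixed $i$ it
contains one path for $n=0$, one for $n=3m$, and two for each other $n$. So
$6m$ of its elements start at $i$. Moreover, $\cB$ has the involution
$b\mapsto\hat b$ which takes $b_{ij}^n$ to $b_{ji}^{3m-n}$.

Theorem~\ref{th:main1} is contained in the next result. The basis and the form
are essentially those of \cite[Section~4]{HTA}. We define the form on $KQ$
first, so that it also proves the linear independence.

\begin{theorem}\label{th:sym}
The set $\cB$ is a basis of $\Lambda$, and $\Lambda$ is symmetric.
\end{theorem}

\begin{proof}
Define a linear map $\tau:KQ\to K$ on paths $v$ by
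\[
\tau(v)=
\begin{cases}
1&\text{if $v$ is a cycle of length $3m$,}\\
-\lambda&\text{if $v$ is a low cycle of length $3$,}\\
0&\text{otherwise.}
\end{cases}
\]
It is supported on cycles and invariant under rotation, so $\tau(xy)=\tau(yx)$.
To see that $\tau(I)=0$, it is therefore enough to check that $\tau(ru)=0$ for
each defining relation $r$ and each path $u$ from the target of $r$ to its
source.

For \eqref{R1}, $ru$ is a difference of two high cycles of equal length. For
\eqref{R3}, it is a cycle of length greater than $3m$. For $r=p-c-\lambda q$ in
\eqref{R2}, the length of $u$ is congruent to $1$ modulo $3$. If $u$ is an
arrow, then $\tau(ru)=0+\lambda-\lambda=0$. Otherwise $\tau(pu)=\tau(cu)$ and
$\tau(qu)=0$. Thus $\tau$ is defined on $\Lambda$.

The low paths in $\cB$ have length at most $1$, so a product of two elements of
$\cB$ is never a low cycle of length $3$. Hence, for $b_1,b_2\in\cB$, we have
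$\tau(b_1b_2)=1$ if $b_2=\hat b_1$, and $\tau(b_1b_2)=0$ otherwise. The Gram
matrix of the spanning set $\cB$ is thus a permutation matrix. So $\cB$ is
linearly independent in $\Lambda$, and $\tau$ is a symmetrizing form.
\end{proof}

\section{Proof of Theorem~\ref{th:main2}}\label{sec:proof2}

We begin with the non-singular case, where we verify the hypothesis of
Proposition~\ref{prop:dual}. The condition $\lambda\neq0$ enters only through
the following lemma.

\begin{lemma}\label{lem:redundant}
If $\lambda\neq0$, then \eqref{R1} and \eqref{R2} generate $I$.
\end{lemma}

\begin{proof}
Fix a vertex $i$, and take the path of length $3$ from $i$ to $i'$ whose two
middle vertices are lower. One of $i,i'$ is lower, so this path is $c\theta$ or
$\theta c$ for a low path $c$ and an arrow $\theta$. Let $r=p-c-\lambda q$ be
the relation in \eqref{R2} belonging to $c$. In the first case
$p\theta=c\theta$ in $KQ/I_0$, by Lemma~\ref{lem:paths}, and so
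$r\theta=-\lambda z_i$ there. In the second case $\theta r=-\lambda z_i$ in the
same way. Hence \eqref{R1} and \eqref{R2} imply $z_i=0$.
\end{proof}

For $\theta\in\{\beta,\varepsilon,\eta\}$, let $l_\theta$ be the low path of
length $3m-1$ from $t(\theta)$ to $s(\theta)$. For the other nine arrows, let
$l_\theta=0$. Put
\[
w_\theta=f(\theta)f^2(\theta)-g(\theta)g^2(\theta)-\lambda l_\theta .
\]

\begin{lemma}\label{lem:hyper}
The family $(w_\theta)$ is a hyperpotential. If $\lambda\neq0$, then
$I=\langle w_\theta : \theta\in Q_1\rangle+IJ$.
\end{lemma}

\begin{proof}
Since $f$ and $g$ have order $3$, both $\sum_\theta\theta w_\theta$ and
$\sum_\theta w_\theta\theta$ are equal to
\[
\sum_\theta\big(\theta f(\theta)f^2(\theta)-\theta g(\theta)g^2(\theta)\big)
-\lambda\big((\beta\varepsilon\eta)^m+(\varepsilon\eta\beta)^m+(\eta\beta\varepsilon)^m\big).
\]
The nine elements $w_\theta$ with $l_\theta=0$ are the relations \eqref{R1}.
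The other three arise from the three relations $r=p-c-\lambda q$ of \eqref{R2}
by putting $l_\theta$ in the place of $q$. The paths $q$ and $l_\theta$ have
the same last arrow. Deleting it leaves parallel paths of length $3m-2\geq4$,
whose difference lies in $I$ by Lemma~\ref{lem:long}. So
$r-w_\theta=\lambda(l_\theta-q)\in IJ$, and the claim follows from
Lemma~\ref{lem:redundant}.
\end{proof}

\begin{theorem}\label{th:nonsing}
If $\lambda\neq0$, then $\Lambda$ and all simple $\Lambda$-modules are periodic
of period $4$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:dual} applies to $\Lambda$, by Theorem~\ref{th:sym} and
Lemma~\ref{lem:hyper}. Lemma~\ref{lem:simple} then gives
$\Omega_{\Lambda^e}^4(\Lambda)\cong\Lambda$ and
$\Omega_\Lambda^4(S_i)\cong S_i$ for all $i$. Every $P_j$ has dimension $6m$,
and two arrows start at $i$. Hence
\[
\dim_K\Omega_\Lambda(S_i)=6m-1,\qquad
\dim_K\Omega_\Lambda^2(S_i)=12m-(6m-1)=6m+1.
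\]
So the period of $S_i$ is neither $1$ nor $2$, and must be $4$. By
Lemma~\ref{lem:simple} again, the period of $\Lambda$ cannot be smaller.
\end{proof}

Thus (iv) implies (ii) and (iii). Clearly (ii) implies (i), and (iii) implies
(i) by Lemma~\ref{lem:simple}. The next proposition shows that (i) implies
(iv), and so completes the proof of Theorem~\ref{th:main2}.

\begin{proposition}\label{prop:sing}
Let $\lambda=0$, and let $S$ be a simple $\Lambda$-module. Then
$\Omega_\Lambda^n(S)$ is not simple for any $n\geq1$.
\end{proposition}

\begin{proof}
Write $a_{ij}$ for the arrow from $i$ to $j$. As $\lambda=0$, the relations
\eqref{R1} and \eqref{R2} say that
\begin{equation}\label{eq:comm}
a_{ij}a_{jk}=a_{ij'}a_{j'k}\qquad\text{for every path } i\to j\to k.
\end{equation}
Say that a module $M$ \emph{has twins} if, for some vertex $i$, there are
$x\in Me_i$ and $x'\in Me_{i'}$, both outside $\rad M$, such that
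$xa_{ij}=x'a_{i'j}$ for both successors $j$ of $i$. In this case $x$ and $x'$
generate a direct summand $S_i\oplus S_{i'}$ of $M/\rad M$, so $M$ is not
simple. By \eqref{eq:comm}, the two arrows starting at a vertex $v$ are twins
in $\rad P_v=\Omega_\Lambda(S_v)$. It remains to show that if $M$ has twins
$x,x'$, then $\Omega_\Lambda(M)$ has twins.

Choose a projective cover $P=P_i\oplus P_{i'}\oplus P''\to M$ with
$e_i\mapsto x$ and $e_{i'}\mapsto x'$. For each of the two successors $j$ of
$i$, the element
\[
y_j=(a_{ij},-a_{i'j},0)
\]
lies in $\Omega_\Lambda(M)e_j$. It does not lie in $\rad^2P$, which contains
$\rad\Omega_\Lambda(M)$. By \eqref{eq:comm} we have
$y_ja_{jk}=y_{j'}a_{j'k}$ for both successors $k$ of $j$. So $y_j$ and $y_{j'}$
are twins in $\Omega_\Lambda(M)$.
\end{proof}

\end{document}
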